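\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HJ}{\mathcal{H}_J}
\newcommand{\HO}{\mathcal{H}_{J,0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lN}{\lambda^{\mathcal N}}
\newcommand{\lD}{\lambda^{\mathcal D}}
\newcommand{\qed}{\hfill$\square$\vspace{0.3cm}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{\textbf{Nonlocal operators of order near zero\\ in arbitrary bounded sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Sobolev type space of a nonlocal Dirichlet form when nothing is prescribed outside the set $\Omega$. We prove that its inclusion in $L^2(\Omega)$ is compact for every nonintegrable L\'evy kernel and every bounded measurable set. For kernels that are positive near the origin we find the best Lorentz space that contains it for all such sets; for the fractional Laplacian of order $\alpha$ the best exponent is $2(N+\alpha)/N$. We also obtain Weyl's law for the nonlocal Neumann eigenvalues. For slowly varying kernels it holds in every bounded open set.
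\end{abstract}

\section{Introduction}

This paper deals with the compactness and the integrability that follow from a bound on the form
$$
\E(u,v)=\frac12\iint_{Q_\Omega}(u(x)-u(y))(v(x)-v(y))J(x,y)\,dxdy,\qquad Q_\Omega=(\Omega^c\times\Omega^c)^c .
$$
Here $\Omega\subset\R^N$ is a measurable set of positive measure, bounded unless otherwise stated. The kernel is measurable and of L\'evy type,
\begin{equation}\label{H0}\tag{$\mathrm{H}_0$}
J(x,y)=J(y,x)\ge0,\qquad \sup_{x\in\R^N}\int_{\R^N}\min(1,|x-y|^2)J(x,y)\,dy<\infty,
\end{equation}
and it is nonintegrable, in the sense that
\begin{equation}\label{H0p}\tag{$\mathrm{H}_0'$}
J(x,y)\ge\K(x-y)\ge0,\qquad \K\notin L^1(B_\varepsilon)\quad\text{for all }\varepsilon>0 .
\end{equation}
These two hypotheses are in force unless we indicate the contrary. The form defines the spaces
$$
\HJ(\Omega)=\{u:\R^N\to\R\,:\,u|_\Omega\in L^2(\Omega),\ \E(u,u)<\infty\},
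$$
$$
\HO(\Omega)=\{u\in\HJ(\Omega)\,:\,u=0\text{ in }\Omega^c\},
$$
with $\|u\|_{\HJ}^2=\int_\Omega u^2+\E(u,u)$. The second one is the energy space of the Dirichlet problem for the operator $\mathfrak{L}u(x)=\mathrm{P.V.}\int(u(x)-u(y))J(x,y)\,dy$. The first one corresponds to the Neumann condition of Dipierro, Ros-Oton and Valdinoci \cite{DRV},
$$
\mathcal Nu(y):=\int_\Omega(u(y)-u(x))J(x,y)\,dx=0,\qquad y\in\Omega^c .
$$

Correa and de Pablo \cite{CP} set out to locate both spaces with respect to $L^2(\Omega)$, for kernels with $\K(z)=|z|^{-N}\ell(|z|)$ near the origin. When $\ell$ varies slowly they proved that $\HO(\Omega)\hookrightarrow L^2(\Omega)$ is compact and, for monotone kernels, that $\HO(\Omega)$ lies in a Lorentz space \cite[Theorems 2.1 and 4.1]{CP}. For $\HJ(\Omega)$ they obtained compactness under the condition $\ell(0^+)=\infty$ \cite[Theorem 2.2]{CP}, which leaves out the model case $\ell=1$.

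The space $\HO(\Omega)$ is now well understood. Jarohs and Weth \cite{JW} proved compactness for every nonintegrable kernel and every open set of finite measure. Inclusions in Orlicz spaces are due to Foghem \cite{Fo1} and, with their optimality, to Arora and Jarohs \cite{AJ}. For $\HJ(\Omega)$, the most general results we know of are those of Foghem and Kassmann \cite[Theorem 3.10]{FK} and Foghem \cite[Theorem 6.6]{Fo2}; see also \cite{BB}. They require a compatibility condition between the kernel and $\partial\Omega$, for instance the existence of an extension operator, since they use only the interactions in $\Omega\times\Omega$.

Our first result is that no such condition is needed. \emph{Under \eqref{H0}--\eqref{H0p} the inclusion $\HJ(\Omega)\hookrightarrow L^2(\Omega)$ is compact for every bounded measurable set $\Omega$}, see Theorem~\ref{th-compact}. If $J$ is comparable to a convolution kernel, nonintegrability is also necessary. We give versions for kernels with no convolution lower bound and for $L^p$. In contrast with the Dirichlet case, finite measure is not enough. Theorem~\ref{th-unbounded} characterizes the admissible unbounded sets for a class of kernels that includes the fractional Laplacian.

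We next measure the gain of integrability. If $\K>0$ near the origin, then for every bounded measurable set
$$
\HJ(\Omega)\hookrightarrow\mathcal L_{\A,2}(\Omega),\qquad \A(s)=\int_{\R^N}\min(1,s\K(z))\,dz,
$$
where $\mathcal L_{\A,2}$ is a Lorentz type space, see Theorem~\ref{th-Lorentz}. For radially nonincreasing kernels no smaller rearrangement invariant space works for all bounded open sets. For the remaining kernels we identify the best Lorentz space, see Theorem~\ref{th-optimal}. When $\ell$ is a power of the logarithm the space is the one found in \cite{CP} for $\HO(\Omega)$, but in general it is larger. For $\K(z)=|z|^{-N-\alpha}$ the best exponent in arbitrary bounded open sets is $2(N+\alpha)/N$, instead of the Sobolev exponent $2N/(N-\alpha)$.

We finally find the exact rate of compactness, that is, the growth of the Neumann eigenvalues. If $J(x,y)=\K(x-y)$, $\ell$ varies slowly and $\K$ satisfies a mild bound away from the origin, then in \emph{every} bounded open set
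\begin{equation}\label{weyl0}
\lambda_k=\int_{|z|>k^{-1/N}}\K(z)\,dz+\big(C_N-\omega_N\log|\Omega|+o(1)\big)\,\ell(k^{-1/N}),
\end{equation}
where $\omega_N=|B_1|$ and $C_N$ depends only on $N$. The Dirichlet eigenvalues obey the same formula. For kernels of order $\alpha\in(0,2)$ the corresponding law holds if $|\partial\Omega|=0$, and it may fail otherwise. See Theorem~\ref{th-weyl} and Proposition~\ref{prop-fat}. Weyl's law for the Dirichlet problem is known for the fractional Laplacian \cite{BG,Ge} and for the logarithmic Laplacian \cite{LW}. We are not aware of earlier results for the Neumann eigenvalues in rough sets. Recall that the classical Neumann Laplacian may have essential spectrum in a bounded domain \cite{HSS}.

\subsection{Organization of the paper}

Section~\ref{sect-prel} contains the basic inequality and the compact inclusions. The Lorentz spaces and their optimality are treated in Section~\ref{sect-lorentz}, and the eigenvalues in Section~\ref{sect-eigen}. Section~\ref{sect-neumann} gives the application to the Neumann problem.

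\section{Preliminaries}\label{sect-prel}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. By the symmetry of $J$ we may take $\K$ even. By \eqref{H0}, $\K$ is integrable outside every ball centered at the origin. The quantity
$$
D(u)=\int_\Omega\int_{\R^N}|u(x)-u(y)|^2J(x,y)\,dydx
$$
satisfies $\E(u,u)\le D(u)\le2\E(u,u)$. As in \cite{FK}, the exterior values are controlled with a weight. Integrating $u(y)^2\le 2|u(x)-u(y)|^2+2u(x)^2$ against $\min(1,J)$ we get, for $\Omega$ bounded or not,
\begin{equation}\label{weight}
\int_{\R^N}u^2\nu\le C\|u\|_{\HJ}^2,\qquad \nu(y)=\int_\Omega\min(1,J(x,y))\,dx .
\end{equation}
We identify functions that agree a.e.\ in $\Omega\cup\{\nu>0\}$. Then \eqref{weight} and Fatou's lemma show that $\HJ(\Omega)$ is a Hilbert space. Inclusions in spaces of functions on $\Omega$ are understood by restriction.

\subsection{Compact embeddings in $L^2$}

\begin{theorem}\label{th-compact}
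Assume \eqref{H0}--\eqref{H0p}. For every bounded measurable set $\Omega$ the embedding $\HJ(\Omega)\hookrightarrow L^2(\Omega)$ is compact.
\end{theorem}

This is a particular case of a statement that involves no convolution kernel. Put
$$
m_\tau(x)=\int_{|x-y|<1}\min(J(x,y),\tau)\,dy .
$$

\begin{theorem}\label{th-general}
Assume only \eqref{H0}, and let $\Omega$ be bounded and measurable.

$i)$ If $\operatorname{ess\,inf}_\Omega m_\tau\to\infty$ as $\tau\to\infty$, then $\HJ(\Omega)\hookrightarrow L^2(\Omega)$ is compact.

$ii)$ For $1\le q<2$, the embedding $\HJ(\Omega)\hookrightarrow L^q(\Omega)$ is compact if and only if $\int_{\R^N}J(x,y)\,dy=\infty$ for a.e.\ $x\in\Omega$.
\end{theorem}

We truncate the kernel, as in \cite{JW}, and we minimize over the exterior values, as is done in \cite{Ab} to rewrite the fractional Neumann problem inside $\Omega$. The new point is that the resulting exterior term has finite trace, whatever the shape of $\Omega$.

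Let $w$ be a bounded symmetric kernel with $0\le w\le J$. Define
$$
m_w(x)=\int_{\R^N}w(x,y)\,dy,\quad \nu_w(y)=\int_\Omega w(x,y)\,dx,\quad Wu(y)=\int_\Omega w(x,y)u(x)\,dx,
$$
\begin{equation}\label{T}
T(w)=\int_{\Omega^c}\frac1{\nu_w(y)}\int_\Omega w(x,y)^2\,dx\,dy\ \le\ |\{\nu_w>0\}|\,\sup w .
\end{equation}
The function $m_w$ is bounded, by \eqref{H0}. Here and below $0/0=0$.

\begin{lem}\label{lem-basic}
For every $u\in\HJ(\Omega)$,
\begin{equation}\label{basic}
\int_\Omega m_wu^2\le\E(u,u)+\int_\Omega u\,Wu+\int_{\Omega^c}\frac{(Wu)^2}{\nu_w}.
\end{equation}
The operator $\nu_w^{-1/2}W:L^2(\Omega)\to L^2(\Omega^c)$ has Hilbert--Schmidt norm $T(w)^{1/2}$.
\end{lem}

\noindent{\it Proof.} We have
$$
\E(u,u)\ge\frac12\int_\Omega\int_\Omega|u(x)-u(y)|^2w\,dxdy+\int_{\Omega^c}\int_\Omega|u(x)-u(y)|^2w\,dxdy .
$$
The first term equals $\int_\Omega u(x)^2\int_\Omega w(x,y)\,dy\,dx-\int_\Omega uWu$. In the second one, for fixed $y$, the inner integral is at least
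$$
\min_{t\in\R}\int_\Omega|u(x)-t|^2w(x,y)\,dx=\int_\Omega u(x)^2w(x,y)\,dx-\frac{(Wu(y))^2}{\nu_w(y)} .
$$
Adding up we get \eqref{basic}. The last assertion is the definition of $T(w)$. \qed

\noindent{\it Proof of Theorem~\ref{th-general}.} Let $\|u_n\|_{\HJ}\le1$. Passing to a subsequence, $u_n$ converges weakly in $L^2(\Omega)$. Take $w=\min(J,\tau)\one_{\{|x-y|<1\}}$. Then $W$ is a Hilbert--Schmidt operator in $L^2(\Omega)$, and $T(w)\le\tau|\Omega+B_1|$. Hence $Wu_n$ converges strongly in $L^2(\Omega)$, and $\nu_w^{-1/2}Wu_n$ converges strongly in $L^2(\Omega^c)$. Applying \eqref{basic} to $u_n-u_l$ we obtain
\begin{equation}\label{cauchy}
\limsup_{n,l\to\infty}\int_\Omega m_\tau|u_n-u_l|^2\le4\qquad\text{for every }\tau>0 .
\end{equation}
Letting $\tau\to\infty$ proves $i)$.

If $\int J(x,y)\,dy=\infty$ a.e.\ in $\Omega$, then $m_\tau\uparrow\infty$ a.e.\ in $\Omega$. By H\"older's inequality,
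$$
\|v\|_q^q\le\Big(\int_\Omega(1+m_\tau)v^2\Big)^{q/2}\Big(\int_\Omega(1+m_\tau)^{-\frac q{2-q}}\Big)^{1-q/2},
$$
and the last factor tends to zero as $\tau\to\infty$. Thus \eqref{cauchy} shows that $\{u_n\}$ is a Cauchy sequence in $L^q(\Omega)$. Conversely, suppose $\int J(x,y)\,dy\le C$ on a set $E\subset\Omega$ of positive measure. Then $\E(u,u)\le2C\|u\|_2^2$ for every $u$ that vanishes outside $E$, and the inclusion $L^2(E)\subset L^q(E)$ is not compact. \qed

\noindent{\it Proof of Theorem~\ref{th-compact}.} We have $m_\tau(x)\ge\int_{B_1}\min(\K,\tau)$, which tends to infinity by monotone convergence. \qed

{\bf Remarks.} $i)$ If $J(x,y)$ is comparable to $\K(x-y)$, the two theorems say that compactness in $L^2(\Omega)$ is equivalent to $\K\notin L^1(\R^N)$.

$ii)$ Part $ii)$ of Theorem~\ref{th-general} is false for $q=2$. Let $\Omega$ be a bounded union of infinitely many disjoint balls $E_k$, and let $J(x,y)=|x-y|^{-N}\sum_k\one_{E_k}(x)\one_{E_k}(y)$. Then all the functions $\one_{E_k}$ have zero energy.

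\medskip

Theorem~\ref{th-compact} does not depend on the quadratic structure. For the spaces of \cite{Fo2} we combine the averaging argument of \cite{JW} with the removal of the points where the weight is small.

\begin{prop}\label{prop-p}
Let $1\le p<\infty$, let $\Omega$ be bounded and measurable, and let $\K\ge0$, $\K\notin L^1(B_1)$. Put $D_p(u)=\int_\Omega\int_{\R^N}|u(x)-u(y)|^p\K(x-y)\,dydx$. Then the set $\Sigma=\{u:\|u\|_p^p+D_p(u)\le1\}$ is relatively compact in $L^p(\Omega)$.
\end{prop}

\noindent{\it Proof.} Let $w=\min(\K,\tau)\one_{B_1}$, $m=\int w$ and $\nu_w(y)=\int_\Omega w(x-y)\,dx$. Choose $\varepsilon>0$ with $|\{0<\nu_w\le\varepsilon\}|\le m/(2\tau)$, and put $G=\{\nu_w>\varepsilon\}$. By Fubini's theorem, $\int_{\{\nu_w=0\}}w(x-y)\,dy=0$ for a.e.\ $x\in\Omega$. Hence $w*\one_G\ge m/2$ a.e.\ in $\Omega$. For $u\in\Sigma$ let $Pu=(w*(u\one_G))/(w*\one_G)$. Jensen's inequality gives $\|u-Pu\|_p^p\le2/m$. Moreover
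$$
\varepsilon\int_G|u|^p\le\int_{\R^N}|u|^p\nu_w\le2^{p-1}(1+m).
$$
Convolution with a function of $L^1$ is compact from $L^p(\R^N)$ into $L^p(\Omega)$ \cite[Corollary 4.28]{Br}, so $P\Sigma$ is relatively compact. Since $m\to\infty$ as $\tau\to\infty$, the set $\Sigma$ is totally bounded. \qed

\subsection{Unbounded sets}

For a radial kernel we write $\K(z)=\K(|z|)$.

\begin{theorem}\label{th-unbounded}
Let $J(x,y)=\K(x-y)$, where $\K$ is positive, radially nonincreasing, and $\K(r)\le C\K(r+1)$ for $r\ge1$. Let $\Omega$ be any measurable set of positive measure, and let $\nu$ be the weight in \eqref{weight}. Then $\HJ(\Omega)\hookrightarrow L^2(\Omega)$ is compact if and only if
\begin{equation}\label{thin}
\lim_{|y|\to\infty}\frac{|\Omega\cap B_1(y)|}{\nu(y)}=0 .
\end{equation}
\end{theorem}

\noindent{\it Proof.} Assume \eqref{thin}, and let $m=\int_{B_1}\min(\K,\tau)$. Integrating $u(x)^2\le2|u(x)-u(y)|^2+2u(y)^2$ against the truncated kernel we get
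$$
m\int_{\Omega\setminus B_R}u^2\le2D(u)+2\tau\int_{|y|>R-1}u(y)^2\,|\Omega\cap B_1(y)|\,dy .
$$
Choose first $\tau$ and then $R$ large. By \eqref{weight} and \eqref{thin}, $\int_{\Omega\setminus B_R}u^2$ is then uniformly small on the unit ball of $\HJ(\Omega)$. It remains to apply Theorem~\ref{th-compact} in $\Omega\cap B_R$.

For the converse let $u_y(x)=\min(1,(2-|x-y|)_+)$. We have
$$
u_y(x)^2+\int_{\R^N}|u_y(x)-u_y(z)|^2\K(x-z)\,dz\le C\min(1,\K(x-y)).
$$
Indeed, the left-hand side is bounded, and for $|x-y|>3$ it is at most $|B_2|\K(|x-y|-2)$. Thus $\|u_y\|_{\HJ}^2\le C\nu(y)$, while $\|u_y\|_2^2\ge|\Omega\cap B_1(y)|$. If \eqref{thin} fails, we obtain a bounded sequence in $\HJ(\Omega)$ that is orthonormal in $L^2(\Omega)$. \qed

As an example take $\K(z)=|z|^{-N-\alpha}$, $N\ge2$, and the horn $\Omega=\{x_N>1,\ |x'|^{N-1}<x_N^{-\beta}\}$, which has finite measure for $\beta>1$. Along the horn $\nu(y)\asymp|y|^{-\beta}+|y|^{-N-\alpha}$. Hence the embedding is compact exactly when $\beta>N+\alpha$.

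\section{Lorentz spaces}\label{sect-lorentz}

Let $\B$ be a nondecreasing function with $\B(0)=0$. As in \cite{CP}, $\mathcal L_{\B,2}(\Omega)$ is the set of functions for which
$$
\|u\|_{\B,2}^2=2\int_0^\infty\B\big(|\{x\in\Omega:|u(x)|>t\}|\big)\,t\,dt<\infty .
$$
If $\B$ is continuous this equals $\int_0^{|\Omega|}u^*(s)^2\,d\B(s)$, where $u^*$ is the one-dimensional decreasing rearrangement of $u|_\Omega$. The choice $\B(s)=s^{2/q}$ gives the usual Lorentz space $L_{q,2}(\Omega)$. We associate two functions with the kernel:
$$
\A(s)=\int_{\R^N}\min(1,s\K),\qquad \A_*(s)=\inf_{|E|=s}I(E),\quad\text{where } I(E)=\int_{\R^N}\min(1,\K*\one_E).
$$
Both are nondecreasing. The function $\A$ is continuous and concave, with $\A(0)=0$, and \eqref{H0p} gives $\A(s)/s\to\infty$ as $s\to0$. If $|E|=s$, then $\min(\K,1/s)*\one_E\le\min(1,\K*\one_E)$. Integrating we see that $\A\le\A_*$.

\begin{theorem}\label{th-Lorentz}
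Assume that $\K>0$ a.e.\ in a neighborhood of the origin. For every bounded measurable set $\Omega$ there is a constant $C$ such that
$$
\|u\|_{\A,2}\le\|u\|_{\A_*,2}\le C\|u\|_{\HJ}\qquad\text{for all }u\in\HJ(\Omega).
$$
\end{theorem}

\begin{theorem}\label{th-optimal}
Let $J(x,y)=\K(x-y)$.

$i)$ Assume that $\B(s)/s$ is nonincreasing and $\limsup_{s\to0}\B(s)/\A_*(s)=\infty$. Then there is a bounded measurable set in which the inequality $\|u\|_{\B,2}\le C\|u\|_{\HJ}$ fails for every $C$.

$ii)$ If $\K$ is radially nonincreasing, then $\A_*\le C\A$ near zero. Moreover there is a bounded open set $\Omega$ such that for every $f\in\mathcal L_{\A,2}(\Omega)$ some $u\in\HJ(\Omega)$ satisfies $u^*\ge f^*$. Thus $\mathcal L_{\A,2}(\Omega)$ is the smallest rearrangement invariant space that contains $\HJ(\Omega)$.
\end{theorem}

The first proof works on level sets, in the spirit of Maz'ya's truncation method \cite{Ma}. We write $\K^\delta=\K\one_{B_\delta}$ and $a(\delta)=\int_{|z|>\delta}\K$.

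\medskip
\noindent{\it Proof of Theorem~\ref{th-Lorentz}.} Let $Z$ be the set of points $x$ with $|\Omega\cap B_r(x)|>0$ for all $r>0$. It is compact and contains almost every point of $\Omega$. The function $\min(1,\K)*\one_\Omega$ is continuous, and positive on $Z$. So it is bounded below by a positive constant in $U=Z+B_\delta$, for some $\delta>0$. By \eqref{weight},
\begin{equation}\label{U}
\int_Uu^2\le C\|u\|_{\HJ}^2 .
\end{equation}
For $t>0$ put $E_t=\{x\in\Omega:|u(x)|>2t\}$ and $F_t=\{y\in U:|u(y)|>t\}$. Since $\K^\delta*\one_{E_t}$ vanishes outside $U$,
$$
\A_*(|E_t|)\le I(E_t)\le a(\delta)|E_t|+|F_t|+\int_{E_t}\int_{U\setminus F_t}\K(x-y)\,dydx .
$$
Multiply by $2t$ and integrate. A pair $(x,y)$ contributes to the last term when $|u(y)|\le t<|u(x)|/2$, so
$$
\frac14\|u\|_{\A_*,2}^2\le\frac{a(\delta)}4\|u\|_2^2+\int_Uu^2+\int_\Omega\int_U\Big(\frac{u(x)^2}4-u(y)^2\Big)_+\K(x-y)\,dydx .
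$$
The identity $\frac13(b-c)^2-(\frac14b^2-c^2)=\frac1{12}(b-4c)^2$ shows that the last term is at most $D(u)/3$. We conclude with \eqref{U}. \qed

The counterexamples consist of small separated pieces. Put
$$
x_k=e_1/k,\qquad d_k=1/(8k^2),\qquad G_k=B_{d_k}(x_k).
$$
For $j\ne k$ we have $|x_j-x_k|\ge4\max(d_j,d_k)$, and therefore $\operatorname{dist}(G_j,G_k)\ge2d_j$.

\begin{lem}\label{lem-glue}
Let $J(x,y)=\K(x-y)$. Let $E_k\subset F_k\subset G_k$ for $k\ge k_0$, and $\Omega=\bigcup E_k$. Assume
\begin{equation}\label{sep}
\sum_j\ \sup_{|y-x_j|\ge2d_j}\int_{E_j}\K(x-y)\,dx<\infty .
\end{equation}
Then $u=\sum c_k\one_{F_k}$ satisfies $\|u\|_{\HJ}^2\le C\sum c_k^2\,\mathcal C_k$, where
$$
\mathcal C_k=|F_k|+\int_{E_k}\int_{F_k^c}\K(x-y)\,dydx .
$$
\end{lem}

\noindent{\it Proof.} Clearly $\|u\|_2^2\le\sum c_k^2|F_k|$. For $x\in E_j$ only the points $y\notin F_j$ contribute to $D(u)$. Hence
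$$
D(u)\le2\sum_jc_j^2\int_{E_j}\int_{F_j^c}\K(x-y)\,dydx+2\sum_kc_k^2\int_{F_k}\sum_{j\ne k}\int_{E_j}\K(x-y)\,dx\,dy .
$$
The innermost sum is bounded, by \eqref{sep}. \qed

\noindent{\it Proof of Theorem~\ref{th-optimal}.} $i)$ Fix $k\ge1$ and put $\delta=d_k/(2\sqrt N)$. Choose $s$ so small that
$$
\A_*(s)<\frac{\B(s)}k,\qquad (1+a(\delta))s\le\A(s),\qquad \sup_{|G|\le s}\int_{G\setminus B_{d_k}}\K\le2^{-k}.
$$
Take $E$ with $|E|=s$ and $I(E)<\B(s)/k$, and divide $\R^N$ into cubes $Q$ of side $\delta$. At each point at most $3^N$ of the functions $\K^\delta*\one_{E\cap Q}$ are positive, so
$$
\sum_Q\int_{\R^N}\min(1,\K^\delta*\one_{E\cap Q})\le3^NI(E).
$$
Therefore, for some $Q$ with $|E\cap Q|>0$, the corresponding term is at most $3^N|E\cap Q|\,I(E)/s$. Translate this cube so that its center is $x_k$. Let $E_k$ be the translate of $E\cap Q$, and $F_k=E_k\cup\{\K^\delta*\one_{E_k}>1\}$. Then $F_k\subset G_k$, and the $k$-th term in \eqref{sep} is at most $2^{-k}$. Using $\A(s)\le I(E)$ and $|E_k|\le s$ we get
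$$
\mathcal C_k\le(1+a(\delta))|E_k|+\int_{\R^N}\min(1,\K^\delta*\one_{E_k})\le(1+3^N)|E_k|\frac{\B(s)}{ks}\le\frac{1+3^N}k\,\B(|E_k|).
$$
In $\Omega=\bigcup E_k$ we have $\|\one_{F_k}\|_{\B,2}^2=\B(|E_k|)$. Lemma~\ref{lem-glue} gives $\|\one_{F_k}\|_{\HJ}^2\le C\B(|E_k|)/k$, and $i)$ follows.

$ii)$ For small $s$ define $r$ and $R$ by $|B_r|=s$ and $\{\K>1/s\}=B_R$, up to a null set. Then $s\le\A(s)=|B_R|+s\,a(R)$, and
\begin{equation}\label{ball}
I(B_r)\le|B_{R+r}|+\int_{B_r}\int_{B_{R+r}^c}\K(x-y)\,dydx\le2^N(|B_R|+s)+s\,a(R)\le2^{N+1}\A(s).
\end{equation}
This proves $\A_*\le C\A$.

For $k\ge k_0$, with $k_0$ large, choose $s_k$ with $\A(s_k)=2^{-k}$. The sequence $s_k$ decreases, and $s_k\le2^{-k}$. Let $r_k$, $R_k$ be the corresponding radii, and put
$$
E_k=B_{r_k}(x_k),\qquad F_k=B_{R_k+r_k}(x_k),\qquad\Omega=\bigcup_{k\ge k_0}E_k .
$$
By \eqref{ball}, $|F_k|\le\mathcal C_k\le C2^{-k}$. In particular $F_k\subset G_k$ if $k_0$ is large. Monotonicity and \eqref{H0} give $\K(d)\le Cd^{-N-2}$ for $d\le1$. Thus the $j$-th term in \eqref{sep} is at most $C2^{-j}d_j^{-N-2}$, and \eqref{sep} holds.

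Given $f\in\mathcal L_{\A,2}(\Omega)$, let $c_k=f^*(s_{k+1})$ and $u=\sum c_k\one_{F_k}$. By Lemma~\ref{lem-glue},
$$
\|u\|_{\HJ}^2\le C\sum_kc_k^22^{-k}=4C\sum_kf^*(s_{k+1})^2\big(\A(s_{k+1})-\A(s_{k+2})\big)\le4C\|f\|_{\A,2}^2 .
$$
Since $u=c_k$ on a subset of $\Omega$ of measure $s_k$, we have $u^*(s)\ge c_k\ge f^*(s)$ for $s_{k+1}\le s<s_k$. For $s_{k_0}\le s<|\Omega|$ we have $u^*(s)\ge c_{k_0}\ge f^*(s)$, because $u\ge c_{k_0}$ in all of $\Omega$. \qed

{\bf Remarks.} $i)$ If $\K(z)=|z|^{-N-\alpha}$, then $\A(s)=cs^{N/(N+\alpha)}$. Hence
$$
\HJ(\Omega)\hookrightarrow L_{q,2}(\Omega)\subset L^q(\Omega),\qquad q=\frac{2(N+\alpha)}N,
$$
for every bounded measurable set, and in some bounded open set no larger exponent is possible.

$ii)$ Let $\K(z)=|z|^{-N}\ell(|z|)\one_{B_\rho}(z)$ with $\rho$ small, and $M(r)=\int_r^\rho\ell(s)\,ds/s$. For slowly varying $\ell$, the function that defines the Lorentz space of \cite[Theorem 4.1]{CP} is comparable to $sM(s^{1/N})$. If $\ell(r)=\log^\beta(1/r)$, $\beta>-1$, then $\A(s)\asymp s\log^{1+\beta}(1/s)\asymp sM(s^{1/N})$. For these kernels that theorem therefore extends from $\HO(\Omega)$ to $\HJ(\Omega)$, in every bounded set.

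It does not extend to all slowly varying $\ell$. Take $\ell(r)=\log^{\beta-1}(1/r)\exp(\log^\beta(1/r))$ with $1/2<\beta<1$, so that $M(r)\asymp\exp(\log^\beta(1/r))$. Then $\A(s)\asymp sM(R)$, where $R^N=s\ell(R)$, and
$$
\log^\beta(s^{-1/N})-\log^\beta(1/R)\sim\frac\beta N\log^{2\beta-1}(1/R)\to\infty .
$$
Thus $\A(s)=o(sM(s^{1/N}))$, and Theorem~\ref{th-optimal} applies.

$iii)$ The positivity of $\K$ cannot be dropped from Theorem~\ref{th-Lorentz}. Let $N\ge2$, $\K(z)=|z|^{-N-\alpha}\one_{\{|z_N|>|z_1|\}}$ and $J(x,y)=\K(x-y)$. Then $J=0$ in $G_j\times G_k$ for $j\neq k$. If $\Omega$ is a union of balls $E_k\subset B_{d_k/2}(x_k)$, we get $\|\one_{G_k}\|_{\HJ}^2\le Cd_k^{-\alpha}|E_k|$. Given any $\B$ with $\B(s)/s\to\infty$, choose the balls so small that $\B(|E_k|)\ge kd_k^{-\alpha}|E_k|$. Then the embedding in $\mathcal L_{\B,2}(\Omega)$ fails, although Theorem~\ref{th-compact} applies.

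\section{The eigenvalue problem}\label{sect-eigen}

By Theorem~\ref{th-compact} and the spectral theorem, there are numbers $0=\lN_1\le\lN_2\le\dots\to\infty$ and functions $\varphi_k\in\HJ(\Omega)$, orthonormal in $L^2(\Omega)$, such that
$$
\E(\varphi_k,v)=\lN_k\int_\Omega\varphi_kv\qquad\text{for all }v\in\HJ(\Omega).
$$
This is the weak form of $\mathfrak L\varphi=\lambda\varphi$ in $\Omega$, $\mathcal N\varphi=0$ in $\Omega^c$. The eigenvalues are the min-max values of $\E(u,u)/\|u\|_2^2$. If $\Omega$ is open, the same construction in $\HO(\Omega)$ gives the Dirichlet eigenvalues $\lD_k\ge\lN_k$, whose eigenfunctions form an orthonormal basis of $L^2(\Omega)$.

For the asymptotics we take $J(x,y)=\K(x-y)$, and we assume that for some $0\le\alpha<2$ and some positive measurable function $\ell$,
\begin{equation}\label{H1}\tag{$\mathrm{H}_1$}
\K(z)=|z|^{-N}\ell(|z|)\ \text{ near the origin},\qquad\lim_{r\to0}\frac{\ell(\theta r)}{\ell(r)}=\theta^{-\alpha}\ \text{ for all }\theta>0 .
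\end{equation}
The case $\alpha=0$ is the slowly varying case of \cite{CP}. Away from the origin we assume
\begin{equation}\label{H2}\tag{$\mathrm{H}_2$}
\overline\K(r):=\sup_{|z|\ge r}\K(z)<\infty\ \text{ for all }r>0,\qquad\int_1^\infty\overline\K(r)r^{N-1}\,dr<\infty,
\end{equation}
which is automatic if $\K$ is radially nonincreasing. Put $\K_0(z)=|z|^{-N-\alpha}$ and, for $\eta\ne0$,
$$
\Psi(\eta)=\int_{B_1}(1-\cos(\eta\cdot z))\K_0(z)\,dz-\lim_{R\to\infty}\int_{1<|z|<R}\cos(\eta\cdot z)\K_0(z)\,dz .
$$
By scaling,
$$
\Psi(\eta)=\begin{cases}c_{N,\alpha}|\eta|^\alpha-N\omega_N/\alpha&\text{if }\alpha>0,\\ \Psi(e_1)+N\omega_N\log|\eta|&\text{if }\alpha=0,\end{cases}
$$
where $c_{N,\alpha}=\int_{\R^N}(1-\cos z_1)\K_0(z)\,dz$. So $\Psi$ is radially increasing, and it vanishes on exactly one sphere $|\eta|=\eta_0$, with $\eta_0=\eta_0(N,\alpha)$. Recall that $a(r)=\int_{|z|>r}\K$.

\begin{theorem}\label{th-weyl}
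Assume \eqref{H1}--\eqref{H2} and let $\Omega$ be a bounded open set. If $\alpha>0$ assume also $|\partial\Omega|=0$. Then both $\lambda_k=\lN_k$ and $\lambda_k=\lD_k$ satisfy
$$
\lambda_k=a(r_k)+o(\ell(r_k))\quad\text{as }k\to\infty,\qquad r_k=\frac{\eta_0}{2\pi}\Big(\frac{\omega_N|\Omega|}k\Big)^{1/N}.
$$
\end{theorem}

For $\alpha=0$ we have $a(\theta r)=a(r)-(N\omega_N\log\theta+o(1))\ell(r)$, which gives \eqref{weyl0}. For $\K=\K_0$, $\alpha>0$, the formula reads
\begin{equation}\label{weylfrac}
\lambda_k\sim c_{N,\alpha}(2\pi)^\alpha\Big(\frac k{\omega_N|\Omega|}\Big)^{\alpha/N}.
\end{equation}

The proof follows a classical scheme, see \cite{Ge,LW}: an inequality of Berezin--Li--Yau type in one direction, and coherent states in the other. What is new is that such an inequality holds for the \emph{Neumann} eigenvalues, with the remainder $T(w)$ of \eqref{T}, and that this remainder is negligible. We write $\widehat f(\xi)=\int f(z)e^{-i\xi\cdot z}\,dz$ and $c_\Omega=(2\pi)^{-N}|\Omega|$.

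\begin{prop}\label{prop-berezin}
Let $w$ be even and bounded, with $0\le w(x-y)\le J(x,y)$, and let $m=\int w$. For every $\lambda\in\R$,
$$
\sum_j(\lambda-\lN_j)_+\le c_\Omega\int_{\R^N}(\lambda-m+\widehat w(\xi))_+\,d\xi+T(w).
$$
This holds in every bounded measurable set and does not require \eqref{H1}--\eqref{H2}.
\end{prop}

\noindent{\it Proof.} Let $f_j=\varphi_j\one_\Omega$. By \eqref{basic} and Plancherel's theorem,
$$
\lambda-\lN_j\le(2\pi)^{-N}\int_{\R^N}(\lambda-m+\widehat w)_+|\widehat f_j|^2\,d\xi+\int_{\Omega^c}\frac{(W\varphi_j)^2}{\nu_w}.
$$
Sum over the indices with $\lN_j<\lambda$. By Bessel's inequality, $\sum_j|\widehat f_j(\xi)|^2\le|\Omega|$ and $\sum_j(W\varphi_j(y))^2\le\int_\Omega w(x-y)^2\,dx$. \qed

This already gives a rate in Theorem~\ref{th-compact} for all kernels and all sets. Take $w=\min(\K,k)\one_{B_1}$, so that $m=k\A(1/k)+O(1)$, and $\lambda=m-\sqrt m$. From $(f-b)_+\le f^2/(4b)$ for $b>0$, together with $\int w^2\le km$ and $T(w)\le Ck$, we obtain $\lN_k\ge m-C\sqrt m$. That is,
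$$
\lN_k\ge(1-o(1))\,k\A(1/k).
$$

We now rescale the kernel, putting $\K_r(z)=r^N\K(rz)/\ell(r)$. We use two standard facts on regular variation \cite[Theorems 1.5.2 and 1.5.6]{BGT}. First, $\K_r/\K_0\to1$ as $r\to0$, locally uniformly in $z\ne0$. Second (Potter's bounds), for $\delta=\min(\frac14,1-\frac\alpha2)$ there is $\rho>0$ such that
\begin{equation}\label{potter}
\tfrac12\min(|z|^\delta,|z|^{-\delta})\le\frac{\K_r(z)}{\K_0(z)}\le2\max(|z|^\delta,|z|^{-\delta})\qquad\text{if }r<\rho,\ r|z|<\rho .
\end{equation}
In particular $\ell(r)\ge cr^{1/4}$, so $r^N/\ell(r)\to0$ and $r^N/\ell(r)^2\to0$. In the remaining region $r|z|\ge\rho$ we have $\K_r\le\overline\K(\rho)r^N/\ell(r)$, and the integral of $\K_r^2$ over that region is $Cr^N/\ell(r)^2$. It follows that, as $r\to0$,
\begin{equation}\label{conv}
\K_r\to\K_0\ \text{ in }L^2(B_1^c),\qquad\limsup_{r\to0}\sup_{|z|\ge L}\K_r(z)\le2L^{-1/2}\quad\text{for every }L\ge1 .
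\end{equation}

\begin{lem}\label{lem-trace}
In the hypotheses of Theorem~\ref{th-weyl}, fix $\tau\ge3$ and let $w_r=\min(\K,\tau\ell(r)r^{-N})$. Then $r^NT(w_r)/\ell(r)\to0$ as $r\to0$.
\end{lem}

\noindent{\it Proof.} Put $v_r(z)=\min(\K_r(z/r),\tau)=r^Nw_r(z)/\ell(r)$. Then
$$
\frac{r^N}{\ell(r)}T(w_r)=\int_{\Omega^c}\Theta_r,\qquad\Theta_r=\frac{v_r^2*\one_\Omega}{v_r*\one_\Omega}.
$$
We have $\Theta_r\le\tau$ and $\Theta_r(y)\le r^N\ell(r)^{-1}\overline\K(\operatorname{dist}(y,\Omega))$. By \eqref{H2}, for every $d>0$ the integral of $\Theta_r$ outside $U_d=\Omega+B_d$ tends to zero. If $|\partial\Omega|=0$, then $|U_d\setminus\Omega|\to0$ as $d\to0$, and we are done.

Now let $\alpha=0$, with no condition on $\partial\Omega$. We must show that $\int_{U_1}\Theta_r\to0$. Let $\theta_s(y)=s^{-N}|\Omega\cap B_s(y)|$. For $2s\le\sigma\le1$,
\begin{equation}\label{density}
\int_{\R^N}\frac{\theta_s}{\theta_\sigma}=\frac{\sigma^N}{s^N}\int_\Omega\int_{B_s(x)}\frac{dy\,dx}{|\Omega\cap B_\sigma(y)|}\le\omega_N\sigma^N\int_\Omega\frac{dx}{|\Omega\cap B_{\sigma/2}(x)|}\le C,
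\end{equation}
with $C$ depending only on $N$ and the diameter of $\Omega$. For the last step, cover $\Omega$ by $C\sigma^{-N}$ cubes of diameter less than $\sigma/2$. Each of them contributes at most $1$ to the integral.

Fix $L\ge1$ and an integer $n$, and put $s=Lr$, $s_i=2^is$. For small $r$, \eqref{potter} and the locally uniform convergence give $\K_r(z)\ge\frac12\min(1,|z|^{-N})$ for $|z|\le2^nL$. Summing a geometric series, and using \eqref{conv} for the second inequality, we get
$$
v_r\ge\frac14\sum_{i=1}^n\frac{r^N}{s_i^N}\one_{B_{s_i}},\qquad v_r^2\le\tau^2\one_{B_s}+3L^{-1/2}v_r .
$$
By the inequality between the arithmetic and harmonic means,
$$
\Theta_r\le3L^{-1/2}+4\tau^2L^N\frac{\theta_s}{\sum_i\theta_{s_i}}\le3L^{-1/2}+\frac{4\tau^2L^N}{n^2}\sum_{i=1}^n\frac{\theta_s}{\theta_{s_i}} .
$$
Hence \eqref{density} yields
$$
\limsup_{r\to0}\int_{U_1}\Theta_r\le3L^{-1/2}|U_1|+\frac{C\tau^2L^N}n .
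$$
Let $n\to\infty$ and then $L\to\infty$. \qed

\noindent{\it Proof of Theorem~\ref{th-weyl}.} For $t\in\R$ define
$$
S_r(t)=r^N\sum_j\Big(t-\frac{\lambda_j-a(r)}{\ell(r)}\Big)_+,\qquad S(t)=c_\Omega\int_{\R^N}(t-\Psi(\eta))_+\,d\eta .
$$
We write $S_r^{\mathcal N}$ or $S_r^{\mathcal D}$ according to the eigenvalues used, so that $S_r^{\mathcal D}\le S_r^{\mathcal N}$. We first show that both converge to $S(t)$ as $r\to0$. Throughout, $\lambda=a(r)+t\ell(r)$.

\smallskip
{\sc Step 1. Upper bound.} Let $w_r$ be as in Lemma~\ref{lem-trace}. For $r\ge0$ put $\kappa_r=\min(\K_r,\tau)$ and $b_r=\int_{B_1}\kappa_r$. For small $r$ we have $\kappa_r=\K_r$ outside $B_1$, by \eqref{conv}. Thus
$$
\int w_r=a(r)+\ell(r)b_r,\qquad\widehat w_r(\eta/r)=\ell(r)\widehat\kappa_r(\eta),
$$
and Proposition~\ref{prop-berezin} gives
$$
S_r^{\mathcal N}(t)\le c_\Omega\int_{\R^N}(t-b_r+\widehat\kappa_r)_+\,d\eta+\frac{r^N}{\ell(r)}T(w_r).
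$$
As $r\to0$ we have $b_r\to b_0$ and $\kappa_r\to\kappa_0$ in $L^2(\R^N)$. Take $\tau$ so large that $b_0>t$. The bound $(f-b)_+\le f^2/(4b)$ shows that $\int(f-b)_+$ is a continuous function of $(f,b)\in L^2\times(0,\infty)$. With Lemma~\ref{lem-trace} we get
$$
\limsup_{r\to0}S_r^{\mathcal N}(t)\le c_\Omega\int_{\R^N}(t-b_0+\widehat\kappa_0)_+\,d\eta<\infty .
$$
For a.e.\ $\eta$,
$$
b_0-\widehat\kappa_0(\eta)=\Psi(\eta)-\int_{B_1}(1-\cos(\eta\cdot z))(\K_0(z)-\tau)_+\,dz,
$$
which increases to $\Psi(\eta)$ as $\tau\to\infty$. By dominated convergence, $\limsup_{r\to0}S_r^{\mathcal N}(t)\le S(t)$.

\smallskip
{\sc Step 2. Lower bound.} Let $g\in C_0^\infty(B_d)$ be real, with $\int g^2=1$, and put $\gamma(z)=\int g(x)g(x+z)\,dx$. Then $\gamma$ is even, $|\gamma|\le1$ and $1-\gamma(z)\le C|z|^2$. Let $\Omega_d=\{q:\operatorname{dist}(q,\Omega^c)>d\}$. For $q\in\Omega_d$ the function $g_{q,\xi}(x)=g(x-q)e^{i\xi\cdot x}$ belongs to the complexification of $\HO(\Omega)$. It has unit $L^2$ norm, and its energy is
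$$
\psi(\xi)=\int_{\R^N}(1-\gamma(z)\cos(\xi\cdot z))\K(z)\,dz .
$$
Expand it in the Dirichlet eigenfunctions $\phi_j$. By Jensen's inequality,
$$
(\lambda-\psi(\xi))_+\le\sum_j(\lambda-\lD_j)_+|\langle g_{q,\xi},\phi_j\rangle|^2 .
$$
Plancherel's theorem gives $\iint_{\R^{2N}}|\langle g_{q,\xi},\phi_j\rangle|^2\,d\xi dq=(2\pi)^N$. Integrating over $q\in\Omega_d$ and $\xi=\eta/r\in\R^N$ we obtain
$$
S_r^{\mathcal D}(t)\ge\frac{|\Omega_d|}{(2\pi)^N}\int_{\R^N}(t-\Psi_r(\eta))_+\,d\eta,
$$
where $\Psi_r(\eta)=(\psi(\eta/r)-a(r))/\ell(r)$, that is,
$$
\Psi_r(\eta)=\int_{B_1}(1-\gamma(rz)\cos(\eta\cdot z))\K_r(z)\,dz-\int_{B_1^c}\gamma(rz)\cos(\eta\cdot z)\K_r(z)\,dz .
$$
By \eqref{potter} the first integrand is bounded by $C_\eta|z|^{2-N-\alpha-\delta}$, which is integrable in $B_1$. So the first integral converges, for every $\eta$, to the first term of $\Psi$. By \eqref{conv} and Plancherel's theorem, the second integral converges in $L^2(d\eta)$ to the Fourier transform of $\K_0\one_{B_1^c}$. Thus every sequence $r\to0$ has a subsequence along which $\Psi_r\to\Psi$ a.e. Applying Fatou's lemma and letting $d\to0$, we get $\liminf_{r\to0}S_r^{\mathcal D}(t)\ge S(t)$.

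\smallskip
{\sc Step 3. Conclusion.} For both sequences of eigenvalues the convex functions $S_r$ converge pointwise to $S$, which is of class $C^1$. Therefore their left derivatives converge to $S'$:
$$
r^N\,\#\{j:\lambda_j<a(r)+t\ell(r)\}\to c_\Omega|\{\Psi<t\}|\qquad\text{for every }t\in\R .
$$
By the definition of $r_k$ we have $r_k^Nk=c_\Omega|\{\Psi<0\}|$. So, for $r=r_k$ and $k$ large, the number of eigenvalues on the left is greater than $k$ if $t>0$, and smaller than $k$ if $t<0$. This means that $(\lambda_k-a(r_k))/\ell(r_k)\to0$. \qed

The condition on the boundary for $\alpha>0$ cannot be removed. The next result contradicts \eqref{weylfrac} when $\varepsilon$ is small.

\begin{prop}\label{prop-fat}
Let $J(x,y)=|x-y|^{-N-\alpha}$, $0<\alpha<2$. There is $C=C(N,\alpha)$ such that for every $\varepsilon>0$ some open set $\Omega\subset(0,1)^N$ satisfies $|\Omega|<\varepsilon$ and $\liminf_{k\to\infty}k^{-\alpha/N}\lN_k\le C$.
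\end{prop}

\noindent{\it Proof.} We build $\Omega=\bigcup_{n\ge1}\Omega_n$ by induction. Each $\Omega_n$ is a finite union of open cubes, with $|\Omega_n|\le\theta_n\le4^{-n}\min(\varepsilon,4^{-N})$.

Suppose that $\Omega_1,\dots,\Omega_{n-1}$ and $\theta_n$ have been chosen, and let $Z$ be the closure of the union of these sets. Take $d>0$ with $|Z+B_{2d}|<1/2$. Then take $r<1/n$, the inverse of an integer, with $\sqrt N\,r<d$ and $\theta_nr^{-\alpha}\ge d^{-N-\alpha}$. Divide $(0,1)^N$ into cubes of side $r$. A number $k\ge r^{-N}/2$ of them, say $Q_1,\dots,Q_k$, lie at distance at least $d$ from $Z$. Let $\Omega_n$ be the union of the concentric cubes of volume $\theta_nr^N$.

Let $\zeta_i$ be a Lipschitz function supported in $Q_i$, with $0\le\zeta_i\le1$ and $\zeta_i=1$ in the concentric cube of side $r/2$. For $u=\sum c_i\zeta_i$ with $\sum c_i^2=1$ we have $\int_{\Omega_n}u^2=\theta_nr^N$ and $\int_{\R^N}u^2\le r^N$. Put $h(x)=\int|u(x)-u(y)|^2J(x,y)\,dy$. For $x\in\Omega_n$ only the points with $|x-y|\ge r/8$ contribute to $h(x)$. Since $\Omega_n$ fills at most a fraction $\theta_n$ of each cube of the grid, $\int_{\Omega_n\setminus B_{r/8}(y)}J(x,y)\,dx\le C\theta_nr^{-\alpha}$ for every $y$. Hence
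$$
\int_{\Omega_n}h\le C\theta_nr^{N-\alpha},\qquad\int_Zh\le d^{-N-\alpha}r^N\le\theta_nr^{N-\alpha}.
$$
Finally, $h$ is bounded by a constant $C_n$ independent of the $c_i$. We take the later $\theta_j$ so small that $C_n\sum_{j>n}\theta_j\le\theta_nr^{N-\alpha}$. Then $\E(u,u)\le\int_\Omega h\le Cr^{-\alpha}\|u\|_2^2$ on a space of dimension $k$. By the min-max principle, $\lN_k\le Cr^{-\alpha}\le C'k^{\alpha/N}$, and $k\to\infty$ with $n$. \qed

\section{Neumann problems}\label{sect-neumann}

We end with the problem
\begin{equation}\label{neumann}
\begin{cases}\mathfrak Lu=f&\text{in }\Omega,\\ \mathcal Nu=0&\text{in }\Omega^c.\end{cases}
\end{equation}
A weak solution is a function $u\in\HJ(\Omega)$ with $\E(u,v)=\int_\Omega fv$ for all $v\in\HJ(\Omega)$. The next result removes the condition $\ell(0^+)=\infty$ from \cite[Theorem 8.2]{CP}, and it requires no regularity of $\Omega$. Let $\mathcal Z=\{v\in\HJ(\Omega):\E(v,v)=0\}$.

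\begin{theorem}
Let $\Omega$ be bounded and measurable. Then $\mathcal Z$ has finite dimension. For $f\in L^2(\Omega)$, problem \eqref{neumann} has a weak solution if and only if $\int_\Omega fv=0$ for all $v\in\mathcal Z$, and the solution is unique modulo $\mathcal Z$. If $\Omega$ is open and connected and $\K>0$ a.e.\ near the origin, then $\mathcal Z$ consists of the constants.
\end{theorem}

\noindent{\it Proof.} The space $\mathcal Z$ is the eigenspace of the eigenvalue $0$, so it has finite dimension $n$. On its orthogonal complement in $\HJ(\Omega)$ we have $\E(u,u)\ge\lN_{n+1}\|u\|_2^2$, with $\lN_{n+1}>0$. There $\E$ is an equivalent scalar product, and the Riesz representation theorem gives a solution whenever $f$ is orthogonal to $\mathcal Z$. Necessity follows by testing with $v\in\mathcal Z$, and uniqueness by testing with the difference of two solutions. If $\K>0$ a.e.\ near the origin, every $v\in\mathcal Z$ is locally constant in the open set $\Omega$. If $\Omega$ is connected, $v$ equals a constant $c$ in $\Omega$, and then $\|v-c\|_{\HJ}=0$. \qed

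\end{document}
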